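\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{prob}{Problem}[section]

\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\title{On the unimodality of independence polynomials of graphs excluding a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The independence polynomials of forests were recently shown to be unimodal. We study how far this extends among minor-closed classes. If every component of $H$ is a tree or has at most four vertices, then all sufficiently large $H$-minor-free graphs have unimodal independence polynomials. This covers series-parallel graphs and graphs of bounded pathwidth. The conclusion fails whenever $H$ has a large block, and so it fails for bounded treewidth. For planar graphs of order $n$ we prove unimodality outside a window of $o(n)$ coefficients.
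\end{abstract}

\section{Introduction}
\hspace*{\parindent}
Graphs are finite, without loops or multiple edges, unless stated otherwise. For minors, blocks, treewidth and pathwidth we follow Diestel~\cite{Die}. Logarithms are natural.

Write $i_k=i_k(G)$ for the number of $k$-element independent sets of a graph $G$, and $\alpha=\alpha(G)$ for the largest $k$ with $i_k>0$. The {\it independence polynomial} of Gutman and Harary~\cite{GH83} is
$$I(G;x)=\sum_{k=0}^{\alpha}i_kx^k.$$
It is {\it unimodal} if its coefficients first weakly increase and then weakly decrease. It is {\it log-concave at $k$} if $i_k^2\ge i_{k-1}i_{k+1}$. Log-concavity at all indices implies unimodality, and it holds whenever all zeros are real.

Alavi, Malde, Schwenk and Erd\H{o}s~\cite{AMSE87} showed that the coefficients of an independence polynomial can rise and fall in any pattern, and asked whether trees and forests are unimodal. Since then the guiding question has been which classes of graphs force unimodality (see Zhu and Lu~\cite[Problem 1.1]{ZL15}). Claw-free graphs do, by Hamidoune~\cite{Ham90}, and their polynomials even have real zeros, by Chudnovsky and Seymour~\cite{CS07}. Bipartite graphs do not, by Bhattacharyya and Kahn~\cite{BK13}. Wang and Zhu~\cite{WZ11} factorized the polynomial of a path or cycle with a copy of one rooted graph at each vertex, and deduced unimodality for several such families. Galvin and Hilyard~\cite{GH18} treated further periodic families. Basit and Galvin~\cite{BG21} found increasing and decreasing ranges for trees. Kadrawi and Levit~\cite{KL25} gave infinite families of trees that are not log-concave.

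In 2026 Fang, Lu, Nevo, Yao and Zheng~\cite{FLNYZ} proved unimodality for all sufficiently large forests. Computer-assisted proofs for every forest were then announced by Zhang and Li and by Li, Vallier and Zhang (see~\cite{LVZ}). Forests are the graphs with no $K_3$ minor, so it is natural to ask what happens when another graph $H$ is excluded.

We answer this for two large families of graphs $H$. If each component of $H$ is a tree or has at most four vertices, then all sufficiently large $H$-minor-free graphs are unimodal (Theorem~\ref{thm-main}). The case $H=K_4$ is that of series-parallel graphs, which include the outerplanar graphs. No bound on degrees is assumed. If $H$ has a block with at least $1000$ vertices, then there are arbitrarily large counterexamples (Theorem~\ref{thm-block}). For planar graphs we do not settle the question, but we confine any failure to $o(n)$ consecutive coefficients (Theorem~\ref{thm-planar}).

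We follow the plan of~\cite{FLNYZ}, which builds on~\cite{DT77,JPSS}: a central limit theorem gives log-concavity in a middle range, and the two ends are treated separately. For forests the central limit theorem comes from a contraction of the tree recursion, as in~\cite{CYYZ,FLNYZ,SSSY,Wei06}. In a series-parallel graph two vertices can be joined by very many paths, and the usual expansion over paths counts each of them separately. Our main new tool is an inequality for relative entropy (Lemma~\ref{lem-key}) in which each vertex is charged only twice, however many paths reach it. A second tool is an exchange argument which handles both ends in every proper minor-closed class (Lemma~\ref{lem-ends}).

\section{Lemmas}
\hspace*{\parindent}
This section collects notation, some known facts, and four lemmas on independent sets.

\begin{lem}[\cite{AST90,Die,RS83,RS86}]\label{lem-str}
Fix a graph $H$ and an integer $w$, and let $G$ have $n$ vertices.
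\begin{itemize}
\item[\rm (i)] If $G$ is $H$-minor-free, then its average degree is bounded, and for each $r\ge1$ one can delete $O(n/\sqrt r)$ vertices and leave components of order at most $r$.
\item[\rm (ii)] $H$-minor-free graphs have bounded treewidth if $H$ is planar, and bounded pathwidth if $H$ is a forest.
\item[\rm (iii)] If $G$ is $K_4$-minor-free and $n\ge2$, then $G$ is a spanning subgraph of a $2$-tree.
\item[\rm (iv)] If $G$ has treewidth at most $w$, then deleting at most $w+1$ vertices leaves a disjoint union of two graphs of order at most $2n/3$. For $\eta>0$, deleting at most $(w+1)/\eta$ vertices leaves components of order at most $\eta n$.
\end{itemize}
\end{lem}

For $\la>0$ put $Z(G)=I(G;\la)$. The {\it hard-core model} is the random independent set $\sigma$ chosen with probability $\la^{|\sigma|}/Z(G)$. Vertices of $\sigma$ are {\it occupied} and the others are {\it empty}. Put $X=|\sigma|$ and $\mu(G)=\mu(G;\la)=\E X$. As a function of $\log\la$, $\log Z(G)$ has first derivative $\mu(G)$ and second derivative $\Var X$. Conditioning on the states of some vertices leaves the hard-core model on an induced subgraph. Under any such conditioning, another vertex is occupied with probability at most $p=\la/(1+\la)$.

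From now on $\la$ lies in a compact interval $\Lambda\subset(0,\infty)$. The positive constants $c,C$ depend only on $\Lambda$ and the class of graphs considered, and may change from line to line.

For $U\subseteq V(G)$ put
$$t(G,U)=\log\frac{Z(G)}{Z(G-U)}=-\log\PP(\sigma\cap U=\emptyset),$$
so that $0\le t(G,U)\le|U|\log(1+\la)$. For a vertex $v$ put
$$t_v(G)=t(G-v,N(v)),\qquad \delta_v(G)=1+\mu(G-N[v])-\mu(G-v).$$
Then $v$ is occupied with probability $q_v=\la e^{-t_v}/(1+\la e^{-t_v})$, and
\begin{equation}\label{eq-del}
\mu(G)=\mu(G-v)+q_v\delta_v,\qquad t(G,\{v\})=-\log(1-q_v)\ge q_v.
\end{equation}
The {\it sensitivity} $M(G)$ is the least number $M\ge1$ such that
$$|\mu(F)-\mu(F-U)|\le M\,(1+t(F,U))$$
for every induced subgraph $F$ of $G$ and every $U\subseteq V(F)$. In particular,
\begin{equation}\label{eq-delta}
|\delta_v(F)|\le 2M(G)(1+t_v(F)).
\end{equation}

\begin{lem}\label{lem-sens}
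Let $G$ have at most $n$ vertices, where $n\ge2$, and let $S\subseteq V(G)$.
\begin{itemize}
\item[\rm (i)] Let $m\ge1$. If $|\delta_v(F)|\le m$ whenever $F$ is an induced subgraph and $t_v(F)\le2\log n$, then $M(G)\le Cm$.
\item[\rm (ii)] $M(G)\le C(1+|S|)M(G-S)$.
\item[\rm (iii)] $\Var\E(X\mid\sigma\cap S)\le C^{1+|S|}M(G)^2$.
\end{itemize}
\end{lem}
\begin{proof}
(i)\quad Delete the vertices of $U$ from $F$ one at a time and use (\ref{eq-del}). The probabilities $q_v$ that arise have sum at most $t(F,U)$. A step with $t_v>2\log n$ has $q_v\le\la/n^2$ and $|\delta_v|\le n$. So $\mu$ changes by at most $m\,t(F,U)+\la$ in all.

(ii) and (iii)\quad Consider the model on an induced subgraph $F$. Let $\tau=\sigma\cap S$ and $t(\tau)=t(F-S,N(\tau)\setminus S)$. Then
$$\PP(\tau)\le\la^{|\tau|}e^{-t(\tau)},\qquad |\E(X\mid\tau)-\mu(F-S)|\le|S|+M(G-S)(1+t(\tau)).$$
Squaring and summing over the at most $2^{|S|}$ values of $\tau$ gives (iii). The entropy of $\tau$ is at most $|S|\log2$, so the first inequality gives $\E t(\tau)\le C|S|$. Hence
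$$|\mu(F)-\mu(F-S)|\le C(1+|S|)M(G-S).$$
Apply this to $F$ and to $F-U$. Since $t(F-S,U\setminus S)\le t(F,U)+|S|\log(1+\la)$, we obtain (ii).
\end{proof}

The next lemma is a version of the smoothing estimates in~\cite{DT77,FLNYZ,JPSS}.

\begin{lem}\label{lem-four}
For graphs of bounded average degree and large order $n$,
$$\mu(G)\ge cn,\qquad |\E e^{\mathrm i\xi X}|\le2e^{-cn\xi^2}\quad(|\xi|\le\pi).$$
\end{lem}
\begin{proof}
Let the average degree be at most $d$. There is an independent set $U$ of at least $n/(4d+2)$ vertices of degree at most $2d$. Given an independent set $\sigma$ with $|\sigma\cap U|\le j$ and a $j$-subset $W$ of $U$, form $\sigma'=(\sigma\setminus N(W))\cup W$. For a given $\sigma'$ there are at most $4^j$ choices of $W$, and then at most $2^{(2d+1)j}$ choices of $\sigma$. The sizes of $\sigma$ and $\sigma'$ differ by at most $(2d+1)j$. Thus
$$\binom{|U|}{j}\PP(|\sigma\cap U|\le j)\le C^j.$$
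For $j=\lfloor\varepsilon n\rfloor$ with $\varepsilon$ small, the probability is therefore at most $e^{-j}$. This gives $\mu(G)\ge cn$. Given $\sigma\setminus U$, the variable $|\sigma\cap U|$ is binomial with success probability $p$. The number of trials exceeds $j$ except with probability $e^{-j}$. Hence $|\E e^{\mathrm i\xi X}|\le e^{-j}+e^{-cj\xi^2}$.
\end{proof}

\begin{lem}[\cite{MM62}]\label{lem-MM}
Let $G$ have $n$ vertices and average degree at most $d$. Put $e_k=(k+1)i_{k+1}/i_k$. Then $e_k\ge e_{k-1}-(d+1)$ for $1\le k\le\alpha$.
\end{lem}
\begin{proof}
We have $e_0=n$ and $n-e_1\le d+1$. The Moon--Moser inequality, applied to the complement of $G$, states that $(k-1)e_k\ge ke_{k-1}-n$ for $2\le k\le\alpha$. So $(n-e_k)/k$ is nonincreasing, and $e_{k-1}-e_k\le(n-e_{k-1})/(k-1)\le d+1$.
\end{proof}

\begin{lem}\label{lem-ends}
Fix a graph $H$ and numbers $0<\la_0<1<\la_1$. Every sufficiently large $H$-minor-free graph $G$ satisfies
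$$i_k<i_{k+1}\ \text{ for }\ 0\le k\le\mu(G;\la_0),\qquad i_k>i_{k+1}\ \text{ for }\ \mu(G;\la_1)\le k\le\alpha.$$
\end{lem}
\begin{proof}
Let $n$ be the order of $G$ and $r=\lceil\sqrt n\rceil$. Choose a set $S$ of $s=O(n^{3/4})$ vertices such that the components of $G-S$ have order at most $r$. Let $\la\in\{\la_0,\la_1\}$ and $\mu=\mu(G;\la)$. We first show that
\begin{equation}\label{eq-splice}
i_l\la^l\le e^{o(n)}\,i_k\la^k\qquad\text{if }\ \mu\le k\le l-s\ \text{ or }\ l\le k\le\mu-s.
\end{equation}
Call an independent set $\sigma$ {\it admissible} if $|\sigma|\le k$ in the first case, and if $|\sigma|\ge k+s$ in the second. By Markov's inequality for $X$ or $n-X$, the admissible sets have probability at least $1/(n+1)$.

Take an admissible $\sigma$ and an independent set $\sigma'$ of size $l$. After the removal of $S$, one of them has size at least $k$ and the other has size at most $k$. Exchange their parts in the components of $G-S$, one component at a time in a fixed order. At some time the second set has size in $[k,k+r]$. Stop there and delete at most $r$ of its vertices to make its size $k$. The size of the first set is now within $2s+r$ of $|\sigma|+l-k$. Each resulting pair arises from at most $4^s(n+1)^{r+1}$ pairs $(\sigma,\sigma')$. Summing the weights gives
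$$\frac{Z(G)}{n+1}\,i_l\la^l\le4^s(n+1)^{r+1}C^{2s+r}Z(G)\,i_k\la^k,$$
which proves (\ref{eq-splice}).

Put $f_k=e_k-(k+1)$. Then $f_0=n-1$, and by Lemma~\ref{lem-MM},
$$f_k\ge f_{k-1}-(d+2),\qquad \frac{i_{k+1}}{i_k}=1+\frac{f_k}{k+1}.$$
Let $\gamma>0$ be a sufficiently small constant.

Suppose that $k\ge\mu(G;\la_1)$ and $f_k\ge0$. Then $k\ge cn$ by Lemma~\ref{lem-four}. Put $l=k+\lfloor\gamma n\rfloor$. For $j=k,\ldots,l-1$ in turn we have $f_j\ge-(d+2)\gamma n$, and so $i_{j+1}/i_j\ge\la_1^{-1/2}$. Thus $i_l\la_1^l\ge\la_1^{(l-k)/2}i_k\la_1^k$, contrary to (\ref{eq-splice}).

Suppose that $k\le\mu(G;\la_0)$ and $f_k\le0$. Then $k\ge(n-1)/(d+2)$. Put $l=k-\lfloor\gamma n\rfloor$. For $l\le j\le k$ we have $f_j\le(d+2)\gamma n$, and so $i_{j+1}/i_j\le\la_0^{-1/2}$. Thus $i_{k-s}\la_0^{k-s}\le\la_0^{(k-s-l)/2}i_l\la_0^l$. This contradicts (\ref{eq-splice}) with $k-s$ in place of $k$.
\end{proof}

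\section{Main Results and Applications}
\hspace*{\parindent}
We begin with the positive result. The counterexamples and the planar case follow it.

\subsection{Graphs Excluding a Minor}

\begin{thm}\label{thm-main}
Suppose that every component of $H$ is a tree or has at most four vertices. Then there is an integer $n_0$ such that $I(G;x)$ is unimodal for every $H$-minor-free graph $G$ with at least $n_0$ vertices.
\end{thm}

We reduce the theorem to a bound on the sensitivity. We then prove that bound for series-parallel graphs and for graphs of bounded pathwidth.

\subsubsection{A Criterion for Unimodality}

\begin{prop}\label{prop-crit}
Let $\mathcal G$ be a class of bounded treewidth, closed under taking induced subgraphs. Suppose that
\begin{equation}\label{eq-hyp}
M(G)\le C\sqrt n/\log n
\end{equation}
for all $\la\in\Lambda$ and all $G\in\mathcal G$ of order $n\ge2$. Let $[\la_0,\la_1]$ lie in the interior of $\Lambda$. Then for every sufficiently large $G\in\mathcal G$,
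\begin{itemize}
\item[\rm (i)] $i_k^2>i_{k-1}i_{k+1}$ whenever $\mu(G;\la_0)\le k\le\mu(G;\la_1)$;
\item[\rm (ii)] $I(G;x)$ is unimodal, provided that $\la_0<1<\la_1$.
\end{itemize}
\end{prop}
\begin{proof}
Let $g(n)$ be the maximum of $\Var X/|V(G)|$ over $\la\in\Lambda$ and nonnull $G\in\mathcal G$ of order at most $n$. Condition on the first separator in Lemma~\ref{lem-str}~(iv). The two sides become independent. By Lemma~\ref{lem-sens}~(iii) and (\ref{eq-hyp}),
$$g(n)\le g(2n/3)+C/\log^2n$$
for large $n$. The errors are summable along a geometric progression, so
\begin{equation}\label{eq-var}
\Var X\le C|V(G)|\qquad(G\in\mathcal G,\ \la\in\Lambda).
\end{equation}

Suppose that (i) fails along a sequence of graphs $G$ of order $n\to\infty$, at indices $k$. Choose $\la\in[\la_0,\la_1]$ with $\mu(G;\la)=k$. For a graph $F$ put
$$L_F(h)=\log\E e^{h(X-\mu(F))}=\int_0^h\bigl(\mu(F;\la e^y)-\mu(F;\la)\bigr)\,dy.$$
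Take $\eta=(\log n)^{-1/2}$ and a set $S$ of $O(1/\eta)$ vertices such that the components of $G-S$ have order at most $\eta n$. By (\ref{eq-hyp}), $\mu(G)-\mu(G-S)=o(\sqrt n)$ uniformly on $\Lambda$. Hence $L_G(z/\sqrt n)-L_{G-S}(z/\sqrt n)\to0$ for each real $z$.

Let $F$ be a component of $G-S$ of order $m$. By (\ref{eq-var}), $L_F(h)\le Cmh^2$ for $|h|\le c$. So $\E\exp(c|X-\mu(F)|/\sqrt m)\le C$, and Taylor's formula gives
$$L_F(h)=\tfrac12h^2\Var_FX+O(|h|^3m^{3/2})$$
when $|h|\sqrt m$ is small. For $h=z/\sqrt n$ the errors sum to $O(|z|^3\sqrt\eta)$ over the components. Pass to a subsequence on which $\Var_{G-S}X/n$ tends to a limit $b$. Then $L_G(z/\sqrt n)\to bz^2/2$ for every real $z$. So $(X-k)/\sqrt n$ converges in law to a centered normal variable of variance $b$, and $b>0$ by Lemma~\ref{lem-four}.

Let $\pi_j=\PP(X=j)$. By Fourier inversion,
$$n^{3/2}(2\pi_k-\pi_{k-1}-\pi_{k+1})=\frac1{2\pi}\int_{-\pi\sqrt n}^{\pi\sqrt n}2n\Bigl(1-\cos\frac z{\sqrt n}\Bigr)\E e^{\mathrm iz(X-k)/\sqrt n}\,dz.$$
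Lemma~\ref{lem-four} bounds the integrand by $2z^2e^{-cz^2}$. Hence the right side tends to $\frac1{2\pi}\int z^2e^{-bz^2/2}dz>0$. Eventually $\pi_k>(\pi_{k-1}+\pi_{k+1})/2\ge\sqrt{\pi_{k-1}\pi_{k+1}}$. This is the inequality in (i), a contradiction.

For (ii), note that $\mathcal G$ excludes a complete graph as a minor. By Lemma~\ref{lem-ends} and (i), the ratio $i_{k+1}/i_k$ exceeds $1$ up to $\mu(G;\la_0)$, then decreases, and is less than $1$ from $\mu(G;\la_1)$ on.
\end{proof}

\subsubsection{Series-parallel Graphs}

\begin{thm}\label{thm-sp}
There is an interval $\Lambda$ with $1$ in its interior on which $(\ref{eq-hyp})$ holds for all $K_4$-minor-free graphs.
\end{thm}

Let $G$ be $K_4$-minor-free and let $r$ be a vertex. We must bound $\delta_r(G)$. A $2$-tree is built from a {\it base} edge by repeatedly joining a new vertex $v$ to both ends of an existing edge $xy$, and any of its edges can serve as the base. We call $v$ a {\it child} of $xy$, and $x,y$ the {\it parents} of $v$. Add two isolated vertices to $G$, which changes neither $t_r$ nor $\delta_r$. By Lemma~\ref{lem-str}~(iii), we may then regard $G$ as a spanning subgraph of a $2$-tree whose base joins the two new vertices and has $r$ as its only child. Adjacency and $N(\cdot)$ always refer to $G$.

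For edges $xy$ of the $2$-tree and children $v$ of $xy$, define vertex sets recursively by
$$W_{xy}=W_{yx}=\bigcup_{v\text{ a child of }xy}T_v,\qquad T_v=\{v\}\cup W_{xv}\cup W_{vy}.$$
These unions are disjoint. The only possible neighbors of $W_{xy}$ or $T_v$ outside that set are $x$ and $y$.

Let $W$ be one of these sets and let $j\in\{0,1\}$ be a state of $y$, with $1$ meaning occupied. Let $F$ be induced by $W$ if $j=0$, and by $W\setminus N(y)$ if $j=1$. With $\omega(z)=z^3/32$, define
\begin{align*}
t_j(x,W)&=\log\frac{Z(F)}{Z(F-N(x))},& d_j(x,W)&=\mu(F-N(x))-\mu(F),\\
u(x,W)&=\min\{t_0(x,W),t_1(x,W)\},& \phi_j(x,W)&=t_j(x,W)+\omega(u(x,W)).
\end{align*}
These make sense whether or not $x$ and $y$ are adjacent. The quantities $t_j$ and $d_j$ are additive over the children of $xy$. Since $\omega$ is increasing and superadditive,
\begin{equation}\label{eq-par}
\phi_j(x,W_{xy})\ge\sum_{v\text{ a child of }xy}\phi_j(x,T_v).
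\end{equation}

For a child $v$ of $xy$, and states $i$ of $x$ and $j$ of $y$, put
\begin{align*}
s_{ij}(v)&=t_i(v,W_{vx})+t_j(v,W_{vy}),\\
\delta_{ij}(v)&=1+d_i(v,W_{vx})+d_j(v,W_{vy}),\\
\psi_{ij}(v)&=\max\{1/2,\ \phi_i(v,W_{vx})+\phi_j(v,W_{vy})\}.
\end{align*}
Let $q_{ij}(v)$ be the probability that $v$ is occupied in the model on $T_v$ with these boundary states. It is $0$ if $v$ is adjacent to an occupied parent, and $\la e^{-s_{ij}}/(1+\la e^{-s_{ij}})$ otherwise. Note that $s_{00}(r)=t_r(G)$ and $\delta_{00}(r)=\delta_r(G)$.

Fix $v,x,j$ and abbreviate $q=q_{0j}(v)$ and $q'=q_{1j}(v)$. For $a\in\{0,1\}$ let $t_a,d_a,\phi_a$ denote the values at $(x,W_{xv})$, so that $a$ is a state of $v$. Let
$$K=q'\log\frac{q'}q+(1-q')\log\frac{1-q'}{1-q}$$
be the relative entropy, where the first term is $0$ if $q'=0$. The definitions give
$$s_{0j}-s_{1j}=t_0-t_1,\qquad \delta_{1j}-\delta_{0j}=d_1-d_0.$$
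Splitting according to the state of $v$ gives
$$t_j(x,T_v)=t_0+\log\frac{1-q'}{1-q},\qquad d_j(x,T_v)=d_0+q'\delta_{1j}-q\delta_{0j}.$$
Therefore
\begin{align}
t_j(x,T_v)&=(1-q')t_0+q't_1+K,\label{eq-t}\\
d_j(x,T_v)&=(1-q')d_0+q'd_1+(q'-q)\delta_{0j}(v).\label{eq-d}
\end{align}

\begin{lem}\label{lem-key}
There are $\kappa<1/2$ and an interval $\Lambda$ with $1$ in its interior such that, for $\la\in\Lambda$,
$$\phi_j(x,T_v)\ge\bigl((1-q')\sqrt{\phi_0}+q'\sqrt{\phi_1}\bigr)^2+\frac{(q'-q)^2\psi_{0j}(v)}{\kappa}.$$
\end{lem}
\begin{proof}
Put $u=u(x,W_{xv})$ and $u'=u(x,T_v)$. By (\ref{eq-t}) we have $u'\ge u$, and the claim is that $(q'-q)^2\psi_{0j}\le\kappa R$, where
$$R=K+q'(1-q')\bigl(\sqrt{\phi_0}-\sqrt{\phi_1}\bigr)^2+\omega(u')-\omega(u).$$
If $q=0$, then $q'=0$ and there is nothing to prove. Otherwise put $s=s_{0j}$. Put $s'=\infty$ if $v$ is adjacent to $x$, and $s'=s_{1j}$ if not. Then
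$$\psi_{0j}\le\psi:=\max\{1/2,\ s+\omega(\min\{s,s'\})\}.$$
With $\nu(z)=\la e^{-z}/(1+\la e^{-z})^2$ and integrals taken over the interval between $s$ and $s'$,
$$\Delta:=|q'-q|=\int\nu(z)\,dz,\qquad K=\int|z-s|\,\nu(z)\,dz.$$

If $s'\ge s$, we use only $R\ge R_*:=K$. If $s'<s$, put $J=s-s'=t_0-t_1$, so that $u=t_1$. In this case $v$ is not adjacent to $x$. For either state $j$ of $y$ we then have $e^{t_j(x,T_v)}=(1-q')e^{t_0}+q'e^{t_1}$ and $q'\le p$. Hence
$$u'\ge u+\ell,\qquad \ell=\log\frac{e^J+\la}{1+\la}.$$
Writing $\tilde u=u+\omega(u)$, we obtain
$$R\ge R_*:=K+\nu(s')\bigl(\sqrt{\tilde u+J}-\sqrt{\tilde u}\bigr)^2+\omega(u+\ell)-\omega(u).$$

Now regard $s,s',u\ge0$ as fixed numbers, and put $\rho=\max\{\la,1/\la\}$. Compared with their values at $\la=1$, the function $\nu$ changes by a factor in $[1/\rho,\rho]$ and $\ell$ by a factor at least $1/\rho$. So $\Delta^2\psi/R_*$ grows by a factor at most $\rho^5$. It is therefore enough to prove $\Delta^2\psi\le\kappa_0R_*$ at $\la=1$, with an absolute constant $\kappa_0<1/2$.

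Let $\la=1$. Then $\nu(z)=1/(2+2\cosh z)$ decreases on $[0,\infty)$ and is at most $1/4$. For $z\ge0$,
$$1+\cosh z-2z-2\omega(z)\ge\frac{(z-2)^2}2-\frac{z^3(3/2-z)}{24}>0,$$
because on $[0,3/2]$ we have $(z-2)^2\ge1/4$ and $z^3(3/2-z)<1$. Thus $2\nu(z)(z+\omega(z))<1/2$. This function tends to $0$ at infinity, so we may choose $\kappa_0\in[0.49,\,1/2)$ with
\begin{equation}\label{eq-k0}
2\nu(z)(z+\omega(z))\le\kappa_0\qquad(z\ge0).
\end{equation}
Pinsker's inequality $K\ge2\Delta^2$ settles the case $\psi=1/2$. If $s'\ge s$, then $\nu\le\nu(s)$ on the interval of integration, so $K\ge\Delta^2/(2\nu(s))$ and (\ref{eq-k0}) gives the claim.

Suppose finally that $s'<s$ and $\psi=s+\omega(s')$. Put $\Delta(z)=\int_{s'}^{s'+z}\nu$, so that $\Delta=\Delta(J)$ and $K=\int_0^J\Delta(z)\,dz$. By (\ref{eq-k0}),
$$\frac d{dz}\Bigl[\Delta(z)^2\bigl(s'+z+\omega(s')\bigr)\Bigr]\le\kappa_0\Delta(z)+\Delta(z)^2.$$
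From $\nu(s'+z)\le\nu(s')/\cosh^2(z/2)$ we get $\Delta(z)\le2\nu(s')\tanh(z/2)$, and so $\Delta(z)^2\le\nu(s')\tanh^2(z/2)$. Integrate and use $\tanh z\ge z/(1+z^2/3)$ to obtain
$$\Delta^2\psi\le\kappa_0K+\nu(s')\Bigl(J-2\tanh\frac J2\Bigr)\le\kappa_0K+\nu(s')\frac{J^3}{12+J^2}.$$
On the other hand, $(\sqrt{\tilde u}+\sqrt{\tilde u+J})^2\le\frac43(J+4\tilde u)$ and $4\nu(s')\le1$. Hence
$$R_*\ge K+\nu(s')J^2Q,\qquad Q=\frac3{4(J+4\tilde u)}+\frac{\ell^3+3u\ell^2}{8J^2}.$$
It remains to show that $J/(12+J^2)\le0.49\,Q$. The function $\ell=\log((e^J+1)/2)$ is convex in $J$, vanishes at $0$ with slope $1/2$, and exceeds $1$ at $J=3/2$.

Let $J\le3/2$, and put $Y=J+6u$. Since $\ell\ge J/2$, the second term of $Q$ is at least $Y/64$. If $u\le4$, then $4\tilde u\le6u$, so $Q\ge3/(4Y)+Y/64\ge\sqrt3/8$. If $u>4$, then $Q\ge3/8$. In both cases $J/(12+J^2)\le2/19<0.49\sqrt3/8\le0.49\,Q$.

Let $J\ge3/2$, and put $Y=J+9u/2$. Since $\ell\ge2J/3$, the second term of $Q$ is at least $Y/27$. If $u\le2$, then $4\tilde u\le9u/2$, so $Q\ge3/(4Y)+Y/27\ge1/3$. If $u>2$, then again $Q\ge1/3$. Now $J/(12+J^2)\le1/(4\sqrt3)<0.49/3$. This proves the lemma.
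\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sp}]
Let $n$ be large and at least the number of vertices of the $2$-tree. A {\it table} $g$ assigns a real number $g_{ij}(v)$ to each non-base vertex $v$ and each pair of states of its parents. Given $g$, define $D_j(x,W)$ by additivity over children and by
$$D_j(x,T_v)=(1-q')D_0(x,W_{xv})+q'D_1(x,W_{xv})+(q'-q)g_{0j}(v).$$
Define a linear operator $A$ on tables by
$$(Ag)_{ij}(v)=D_i(v,W_{vx})+D_j(v,W_{vy}).$$
By (\ref{eq-d}), the table $\delta$ satisfies $\delta=\mathbf 1+A\delta$. We estimate $A$ in two norms.

First put
$$|g|_v=\max_{i,j}\frac{|g_{ij}(v)|}{\sqrt{\psi_{ij}(v)}},\qquad \|g\|^2=\sum_v|g|_v^2.$$
We claim that
$$D_j(x,W)^2\le\kappa\,\phi_j(x,W)\sum_{\substack{w\in W\\ x\text{ is a parent of }w}}|g|_w^2.$$
This follows by induction and the Cauchy--Schwarz inequality, using (\ref{eq-par}) for $W=W_{xy}$ and Lemma~\ref{lem-key} for $W=T_v$. One more application of Cauchy--Schwarz shows that $|Ag|_v^2\le\kappa\sum_w|g|_w^2$, where $w$ runs over the vertices having $v$ as a parent. Each vertex has at most two parents. Hence
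\begin{equation}\label{eq-l2}
\|Ag\|\le\sqrt{2\kappa}\,\|g\|.
\end{equation}
Since $2\kappa<1$ and $\|\mathbf 1\|^2\le2n$, it follows that $\|\delta\|\le C\sqrt n$.

Next put $\|g\|_*=\max|g_{ij}(v)|/(1+s_{ij}(v))$. We claim that
\begin{equation}\label{eq-linf}
\|Ag\|_*\le C(\log n)^2\|g\|_*.
\end{equation}
Fix $x,y,j$, and let $P$ be the set of vertices of $W_{xy}$ that have $x$ as a parent. It contains all neighbors of $x$ in $W_{xy}$. Each $w\in P$ has a second parent $w^-\in P\cup\{y\}$, and this makes $P\cup\{y\}$ a tree rooted at $y$. Let $\E'$ refer to the model on $W_{xy}$ with $x$ occupied and $y$ in state $j$. Write $q_w,q'_w,K_w,s_w,g_w$ for the quantities $q,q',K,s_{0\cdot},g_{0\cdot}$ at $w$, evaluated at the random state of $w^-$. Under $\E'$ the states of $P$ form a Markov chain along the tree, with occupation probabilities $q'_w$. With $x$ empty they would be $q_w$. Iterating the recursions gives
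$$t:=t_j(x,W_{xy})=\E'\sum_{w\in P}K_w,\qquad D_j(x,W_{xy})=\E'\sum_{w\in P}(q'_w-q_w)g_w.$$
So (\ref{eq-linf}) will follow from
\begin{equation}\label{eq-l1}
\E'\sum_{w\in P}|q'_w-q_w|(1+s_w)\le C(\log n)^2(1+t).
\end{equation}

If $s_w>2\log n$, then $q_ws_w\le\la/n$. The variational inequality for relative entropy also gives
$$q'_ws_w/2\le K_w+\log(1+q_we^{s_w/2})\le K_w+\la/n.$$
So these terms contribute at most $C(1+t)$ to (\ref{eq-l1}).

For the other terms, choose $h=O(\log n)$ with $p^h\le n^{-2}$. Let $P_w$ consist of $w$ and its descendants in $P$ at tree distance less than $h$. Fix the state of $w^-$ and consider the model on $T_w$ with $x$ empty. We pass from $q_w$ to $q'_w$ by conditioning the neighbors of $x$ to be empty. First condition on the event $B$ that those in $P_w$ are empty. This changes the probability of $w\in\sigma$ by at most
$$1-\PP(B)\le-\log\PP(B)\le\E'\Bigl(\sum_{z\in P_w}K_z\ \Big|\ \text{state of }w^-\Bigr).$$
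Indeed, the right side is the relative entropy of the law of $\sigma\cap P_w$ with $x$ occupied with respect to its law with $x$ empty, and the first law is supported on $B$.

Then condition on the remaining neighbors $z$, one at a time. The tree path from $z$ to $w$ has at least $h$ edges. Each of its inner vertices separates the earlier ones from the later ones in the graph induced by $T_w$. So the states along this path form a two-state Markov chain, whose occupation probabilities lie in $[0,p]$. Conditioning on $z$ therefore changes the probability of $w\in\sigma$ by at most $p^h$.

Each vertex lies in at most $h$ of the sets $P_w$. Summing over $w$ gives $\E'\sum|q'_w-q_w|\le ht+1$. This proves (\ref{eq-l1}), and hence (\ref{eq-linf}).

For every $L$ we have $\delta=\mathbf 1+A\mathbf 1+\cdots+A^{L-1}\mathbf 1+A^L\delta$. Suppose that $t_r(G)\le2\log n$, so that $\psi_{00}(r)\le C(\log n)^3$. By (\ref{eq-l2}) and (\ref{eq-linf}),
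$$|\delta_r(G)|\le C\log n\,\bigl(C(\log n)^2\bigr)^L+C(2\kappa)^{L/2}\sqrt n\,(\log n)^{3/2}.$$
Take $L$ to be a large constant multiple of $\log\log n$, rounded up. The first term is $n^{o(1)}$ and the second is $O(\sqrt n/\log n)$. The same bound holds in every induced subgraph, so Lemma~\ref{lem-sens}~(i) completes the proof.
\end{proof}

\subsubsection{Graphs of Bounded Pathwidth}

\begin{prop}\label{prop-pw}
Let $\Lambda\subset(0,\infty)$ be any compact interval and fix $b\ge0$. If $G$ has at most $n$ vertices, where $n\ge2$, and a path decomposition with bags of size at most $b$, then $M(G)\le C(\log n)^{2b}$.
\end{prop}
\begin{proof}
Let $M_b$ be the largest sensitivity of such a graph, so that $M_0=1$. We show that $M_b\le C(\log n)^2M_{b-1}$. Let $F$ be such a graph, and let $v$ be a vertex with $t_v(F)\le2\log n$. Pad the decomposition with empty bags at both ends. Let $B_0$ be a bag containing $v$. For $l\ge0$ let $B_{l+1}$ be the first bag to the right of $B_l$ that is disjoint from $B_l$. Define $B_{-1},B_{-2},\ldots$ in the same way to the left. These bags are pairwise disjoint.

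Given $\sigma\cap B_0$, the sequences $(\sigma\cap B_l)_{l\ge1}$ and $(\sigma\cap B_{-l})_{l\ge1}$ are independent Markov chains. At each step the next set is empty with probability at least $(1+\la)^{-b}$. So there is $L=O(\log n)$, with $L\ge2$, such that the laws $\PP^1$ and $\PP^0$ of $\tau=\sigma\cap(B_{-L}\cup B_L)$, given $v\in\sigma$ and given $v\notin\sigma$, have total variation distance at most $1/n$.

Let $F_\tau$ be induced by the vertices that occur only in bags strictly between $B_{-L}$ and $B_L$ and have no neighbor in $\tau$. It contains $v$, and
$$\delta_v(F)=\E^1\delta_v(F_\tau)+O(1).$$
By Bayes' formula, $t_v(F_\tau)=t_v(F)-\log(\PP^1(\tau)/\PP^0(\tau))$. Relative entropy is nonnegative, so $\E^1t_v(F_\tau)\le2\log n$.

Every bag strictly between $B_{-L}$ and $B_L$ is empty or meets $S=\bigcup_{|l|<L}B_l$. Hence $F_\tau-S$ has a decomposition with bags of size at most $b-1$. By Lemma~\ref{lem-sens}~(ii), $M(F_\tau)\le C(\log n)M_{b-1}$. Now (\ref{eq-delta}) gives $|\delta_v(F)|\le C(\log n)^2M_{b-1}$, and Lemma~\ref{lem-sens}~(i) finishes the induction.
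\end{proof}

\subsubsection{Proof of Theorem~\ref{thm-main} and Applications}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $H_1,\ldots,H_m$ be the components of $H$. Since $H$ is planar, $H$-minor-free graphs have treewidth at most some $w$. We claim that every such graph $G$ has a set $S$ of at most $(m-1)(w+1)$ vertices such that $G-S$ is $H_j$-minor-free for some $j$.

We use induction on $m$, the case $m=1$ being trivial. We may assume that $G$ has some $H_j$ as a minor. Root a tree decomposition of width at most $w$. Choose a lowest node for which the vertices in bags at or below it induce a graph with some $H_i$ as a minor, and delete the bag of that node. The part below it now has no $H_j$ minor for any $j$, because each $H_j$ is connected. The rest of $G$ is not joined to this part and has no $H-H_i$ minor. Applying induction to the rest proves the claim.

Thus $G-S$ is $K_4$-minor-free or has bounded pathwidth. By Theorem~\ref{thm-sp}, Proposition~\ref{prop-pw} and Lemma~\ref{lem-sens}~(ii), the class of $H$-minor-free graphs satisfies (\ref{eq-hyp}) on an interval around $1$. Proposition~\ref{prop-crit}~(ii) gives the theorem.
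\end{proof}

\begin{prop}\label{prop-app}
Fix an integer $w$ and a number $\varepsilon>0$, and let $G$ have sufficiently large order $n$.
\begin{itemize}
\item[\rm (i)] $I(G;x)$ is unimodal if $G$ is series-parallel, if $G$ has no $w$ disjoint cycles, or if $G$ has pathwidth at most $w$.
\item[\rm (ii)] If $G$ has pathwidth at most $w$, then $I(G;x)$ is log-concave at every $k$ with $\varepsilon n\le k\le(1-\varepsilon)\alpha$.
\end{itemize}
\end{prop}
\begin{proof}
(i)\quad Take for $H$ the graph $K_4$, the union of $w$ triangles, or a tree of pathwidth greater than $w$.

(ii)\quad We have $\mu(G;\la)\le\la n$. For $\la>1$, convexity gives
$$\mu(G;\la)\log\la\ge\log I(G;\la)-\log I(G;1)\ge\alpha\log\la-n\log2.$$
Also $\alpha\ge n/(w+1)$. So the stated range lies between $\mu(G;\la_0)$ and $\mu(G;\la_1)$ for suitable constants $\la_0,\la_1$. Apply Propositions~\ref{prop-crit}~(i) and~\ref{prop-pw}.
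\end{proof}

\begin{rem}
Part (i) includes all large outerplanar, cactus and unicyclic graphs. It also applies to the concatenations of Wang and Zhu~\cite{WZ11}. Whatever rooted graph is repeated along the path or cycle, the pathwidth stays bounded. So every sufficiently long concatenation is unimodal, with no hypothesis on the factors of its polynomial.
\end{rem}

\subsection{Graphs with Small Blocks}
\hspace*{\parindent}
One might expect Theorem~\ref{thm-main} to hold for every planar $H$, or equivalently for every class of bounded treewidth. This is false. We use a tree of complete bipartite blocks, each of which has two equally likely states. The state of the top block biases the whole tree by more than its random fluctuations, as in the branching processes of Kesten and Stigum~\cite{KS66}.

\begin{thm}\label{thm-block}
There are arbitrarily large connected bipartite graphs $G$, all of whose blocks have at most $999$ vertices, such that $I(G;x)$ is not unimodal. Hence the conclusion of Theorem~\ref{thm-main} fails whenever $H$ has a block with at least $1000$ vertices.
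\end{thm}
\begin{proof}
Let $\la=1$ and $m=499$. Let $A_0$ be an edge rooted at one end. Let $B_0$ be a path $v_1v_2v_3v_4$ together with a root joined to $v_1$ and $v_3$. Given $A_h$ and $B_h$, form $G_{h+1}$ from $K_{m,m}$, with sides $L$ and $L'$, by identifying each vertex of $L$ with the root of a copy of $A_h$ and each vertex of $L'$ with the root of a copy of $B_h$. Obtain $A_{h+1}$ from $G_{h+1}$ by adding a root joined to all of $L$. Obtain $B_{h+1}$ by joining the root to $L'$ instead. These graphs are connected and bipartite, and their blocks have at most $2m+1$ vertices.

Let $a_h$ and $b_h$ be the values of $\delta$ at the roots of $A_h$ and $B_h$. We show by induction that the odds of the root being occupied take a common value $R_h\in[1/2,1]$ in the two graphs. Direct calculation gives $R_0=1/2$, $a_0=1/2$ and $b_0=3/4$.

In $G_{h+1}$ let $\mathcal E$ and $\mathcal E'$ be the events that $L$ and $L'$ are empty. At least one of them always holds. With $w=(1+R_h)^m$,
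$$\PP(\mathcal E)=\PP(\mathcal E')=\frac w{2w-1}=:R_{h+1}\in(0.5,\,0.505).$$
This number is the odds for both new roots, as required. Given $\mathcal E$, the $2m$ copies are independent, and each vertex of $L'$ is occupied with probability $p_h=R_h/(1+R_h)\ge1/3$. Put $\mu_*=\E(X\mid\mathcal E\cap\mathcal E')$. Then
\begin{gather*}
\E(X\mid\mathcal E)=\mu_*+mp_hb_h,\qquad \E(X\mid\mathcal E')=\mu_*+mp_ha_h,\\
\E X=\mu_*+R_{h+1}mp_h(a_h+b_h).
\end{gather*}
Since $a_{h+1}=1+\E(X\mid\mathcal E)-\E X$ and $b_{h+1}=1+\E(X\mid\mathcal E')-\E X$, we get
$$a_{h+1}-b_{h+1}=mp_h(b_h-a_h),\qquad a_{h+1}+b_{h+1}=2-\frac{mp_h(a_h+b_h)}{2w-1}.$$
So $0<a_h+b_h\le2$, and $g_h=|a_h-b_h|$ satisfies $g_{h+1}\ge mg_h/3$. For $h\ge1$ we have $g_h>41$. Thus each of $a_h,b_h,a_h-1,b_h-1$ has square at most $(g_h/2+1)^2\le g_h^2/3$.

For $h\ge1$ let $V_h$ be the larger of $\Var(X\mid\mathcal E)$ and $\Var(X\mid\mathcal E')$ in $G_h$. Since the two events cover the space, the variance of $X$ in $G_h$ is at most $1.01(V_h+g_h^2/3)$. This bounds the variance in $A_h$ or $B_h$ given either state of the root. Leaving the root random adds at most $g_h^2/12$. Hence
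$$V_{h+1}\le2.02\,m\Bigl(V_h+\frac{g_h^2}3\Bigr)+\frac{mg_h^2}{12},\qquad\text{and so}\qquad \frac{V_{h+1}}{g_{h+1}^2}\le0.04\,\frac{V_h}{g_h^2}+0.014.$$
Therefore $V_h\le g_h^2/64$ for large $h$.

In $G_h$ the two conditional means are $z-g/2$ and $z+g/2$ for some $z$, where $g=g_h$. By Chebyshev's inequality, $X$ lies in each of the intervals
$$(z-3g/4,\ z-g/4),\qquad (z+g/4,\ z+3g/4)$$
with probability at least $3/8$. It lies in $[z-g/4,\,z+g/4]$ with probability less than $0.26$. If the law of $X$ were unimodal, the middle interval would have probability at least $\frac38(g-2)/(g+2)$. This is impossible for large $h$, so $I(G_h;x)$ is not unimodal.

The last assertion holds because a $2$-connected minor of a graph is a minor of one of its blocks.
\end{proof}

\subsection{Planar Graphs}
\hspace*{\parindent}
Unimodality is governed by the model at $\la=1$, where $p=1/2$. This is exactly the parameter up to which percolation on limits of planar graphs is known to be under control. We use three published results. The local limits in them are taken with a uniformly random root, and may be infinite.

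\begin{lem}\label{lem-perc}
\begin{itemize}
\item[\rm (i)] {\rm(\cite{BM94,BS94})} The probability that $v$ is occupied in $G$ differs from the same probability in the ball of radius $R$ about $v$ by at most the probability that, in site percolation with parameter $p$, an open path joins $v$ to a vertex at distance $R$.
\item[\rm (ii)] {\rm(\cite{BLS15})} A sequence of finite graphs in which the degree of a random vertex is uniformly integrable has a locally convergent subsequence.
\item[\rm (iii)] {\rm(\cite[Corollary 1.1]{GHZ}, with \cite{AHNR})} On a local limit of finite planar graphs with finite expected root degree, site percolation with parameter $1/2$ almost surely has no infinite cluster.
\end{itemize}
\end{lem}

\begin{thm}\label{thm-planar}
Let $\varepsilon>0$. Let $G$ be a planar graph of sufficiently large order $n$, and put $\mu=I'(G;1)/I(G;1)$. Then
$$i_k<i_{k+1}\ \text{ for }\ 0\le k\le\mu-\varepsilon n,\qquad i_k>i_{k+1}\ \text{ for }\ \mu+\varepsilon n\le k\le\alpha.$$
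\end{thm}
\begin{proof}
By Lemma~\ref{lem-ends}, it suffices to find $h>0$ such that
$$\mu(G;e^h)-\mu(G;e^{-h})\le\varepsilon n$$
for all large planar $G$. Suppose there is no such $h$. Since $\mu$ is increasing in $\la$, there is a sequence of planar graphs $G$ with $n\to\infty$ along which this inequality eventually fails for every fixed $h>0$.

Pass to a subsequence on which the proportion $a_j(G)$ of vertices of degree $j$ converges to some $a_j$, for each $j$. Then $\sum ja_j\le6$. Let $D\to\infty$ so slowly that $\sum_{j\le D}j|a_j(G)-a_j|\to0$. Let $G'$ be obtained by deleting the $o(n)$ vertices of degree greater than $D$. The degrees in $G'$ are uniformly integrable. So we may assume that the graphs $G'$ converge locally, and the limit has finite expected root degree.

For each fixed $\la$ we have $\log Z(G)-\log Z(G')=o(n)$. By convexity in $\log\la$,
$$\mu(G;e^h)\le\mu(G';e^{2h})+o(n),\qquad \mu(G;e^{-h})\ge\mu(G';e^{-2h})-o(n).$$
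Hence $\mu(G';e^{2h})-\mu(G';e^{-2h})\ge(\varepsilon-o(1))n$ for every $h>0$.

Write each mean as a sum of occupation probabilities and apply Lemma~\ref{lem-perc}~(i) with a fixed $R$. The quantities in that lemma are bounded, depend only on the ball of radius $R$, and are continuous in $\la$. Let $n\to\infty$ and then $h\to0$. We find that $\varepsilon$ is at most twice the probability that the root of the limit is joined to distance $R$ in percolation with parameter $1/2$. This probability tends to $0$ as $R\to\infty$ by Lemma~\ref{lem-perc}~(iii), a contradiction.
\end{proof}

\section{Concluding Remarks}
\hspace*{\parindent}
The method has three steps. Lemma~\ref{lem-ends} reduces unimodality in a proper minor-closed class to the hard-core model near $\la=1$. For bounded treewidth, Proposition~\ref{prop-crit} reduces this further to the statement that deleting vertices moves the mean by somewhat less than $\sqrt n$. That statement is then proved along a decomposition of the graph. In the graphs of Theorem~\ref{thm-block} it fails, since a single root moves the mean by an amount comparable to the standard deviation.

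The number four in Theorem~\ref{thm-main} comes from the inequality $2\kappa<1$, in which $2$ is the number of parents of a vertex in a $2$-tree. The same approach to treewidth three would need an analogue of Lemma~\ref{lem-key} with $\kappa<1/3$, which we have not obtained. We made no effort to optimize the number $1000$, and we give no explicit value of $n_0$.

Theorems~\ref{thm-main} and~\ref{thm-block} leave only finitely many $2$-connected graphs $H$ undecided. Among them are $K_5$ and $K_{3,3}$.

\begin{prob}
Does every sufficiently large planar graph have a unimodal independence polynomial?
\end{prob}

\begin{prob}
Does every series-parallel graph, of any order, have a unimodal independence polynomial?
\end{prob}

\end{document}
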